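\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\eps}{\varepsilon}

\title{Non-Closedness of the Robbins--Berry Form\\ on Spaces of Anosov Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robbins and Berry [\emph{Proc. Roy. Soc. London Ser.~A} \textbf{436} (1992),
631--661] attached to a family of chaotic Hamiltonians a 2-form on the space of
parameters. It is the proposed classical limit of Berry's curvature and the
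field of ``geometric magnetism''. We answer the question of whether this form
is closed: it is not. For Anosov energy shells we prove that the form is smooth,
and we compute its exterior derivative in terms of an explicit 3-form $\Theta$
on the space of Anosov hypersurfaces enclosing a fixed volume. At every such
hypersurface, in every dimension, the kernel of $\Theta$ is exactly the tangent
space to the orbit of the group of Hamiltonian diffeomorphisms. It follows that
closedness fails for an open and dense set of three-parameter deformations of
any Hamiltonian with an Anosov shell. Finally, we show that it already fails for
a charged particle in electric and magnetic potentials, on every closed
negatively curved manifold of dimension other than four.
\end{abstract}

\noindent\emph{Key words:} Berry's phase; geometric magnetism; Anosov flows;
spaces of hypersurfaces; coadjoint orbits

\smallskip
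\noindent\emph{2020 Mathematics Subject Classification:} 37D20; 53D05; 70H11; 81Q70

\section{Introduction}

When the parameters of a Hamiltonian change slowly, certain invariant objects
are carried along with them. The geometry of this motion is recorded by a 2-form
on the space of parameters. The object depends on the type of the system:

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\textbf{System} & \textbf{Moving object} & \textbf{Adiabatic invariant}\\
\hline
quantum & eigenspace & number of the level\\
classical, integrable & Lagrangian torus & action integrals\\
classical, chaotic & energy shell & enclosed volume\\
\hline
\end{tabular}
\end{center}

In the first two cases the 2-form is closed for a structural reason:
\begin{itemize}\itemsep=0pt
\item away from degeneracies, the quantum form is the curvature of a line bundle
(Berry 1984 \cite{Berry1});
\item its limit for integrable systems (Hannay 1985 \cite{Hannay}, Berry 1985
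\cite{Berry2}) is induced from a coadjoint orbit of the Hamiltonian group, whose
points are Lagrangian submanifolds with densities (Weinstein 1990
\cite{Weinstein}).
\end{itemize}
This paper concerns the third case. Two tori with the same actions can be joined
by a Hamiltonian isotopy if they are close, but two chaotic shells that enclose
the same volume usually cannot. So the moving shell does not stay in one orbit.

In 1992 Robbins and Berry \cite{RB} derived a classical limit of the quantum form
for a family $H_r$ of chaotic Hamiltonians. Up to a sign convention it is
\begin{equation}\label{eq:RB}
V=\frac{1}{2\,\partial_Ev}\,\frac{\partial}{\partial E}\left(\partial_Ev\,
\lim_{\eps\downarrow0}\int_0^\infty e^{-\eps t}
\big\langle (d_rH)\circ\varphi_t\wedge d_rH\big\rangle_E\,dt\right).
\end{equation}
Here $v(r,E)$ is the volume enclosed by the shell $\{H_r=E\}$, $\varphi_t$ is the
flow of $H_r$, $\langle\cdot\rangle_E$ is the microcanonical average, and $d_r$
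is the differential in the parameters. For each fixed value of $v$ this is a
2-form in $r$. A year later they found that $V$ also has a purely classical
meaning \cite{BR}. If the parameters are the coordinates of a slow system, the
chaotic system exerts on it a Lorentz force with field $V$. They called this
\emph{geometric magnetism}.

The question of whether $V$ is closed goes back to \cite{RB}. It asks whether
geometric magnetism locally has a vector potential. In the semiclassical
picture $dV$ represents the mean signed density of the degeneracies, which are
the monopoles of the quantum form. The difficulty is that differentiating
\eqref{eq:RB} in $r$ brings in derivatives of $\varphi_t$, and these grow
exponentially in $t$. In 1994 Robbins \cite{Robbins} proved closedness for
families whose members differ by canonical transformations, and noted that it
remains problematic in general. Jarzynski \cite{Jarzynski} treated a related
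class of families, in which a Hamiltonian flow carries the shells into one
another. Cohen \cite{Cohen} discusses the monopoles of geometric magnetism, on a
physical level, in the context of adiabatic pumping. We know of no earlier proof
or disproof of closedness for general families.

Our main result is that $V$ is not closed, even under the strongest form of
chaos. If $H$ is any Hamiltonian with an Anosov shell, then for an open and dense
set of triples of functions $K_1,K_2,K_3$ the family $H+\sum r_jK_j$ has
$dV\neq0$ at that shell (Theorem~\ref{th:main}).

To prove this we pass from Hamiltonians to hypersurfaces. The space of Anosov
hypersurfaces that enclose a fixed volume carries a natural smooth 2-form $B$,
and $V=-\frac12\,\partial B/\partial v$. Its tangent vectors at a hypersurface
$\Sigma$ are functions of mean zero on $\Sigma$. We show in
Theorem~\ref{th:formula} that the exterior derivative of $B$ is
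\[
\Theta(f_1,f_2,f_3)=\sum_{i,j,k}\epsilon_{ijk}\int_\Sigma f_i\,\{R_+f_j,R_-f_k\}\,\eta .
\]
In this formula $R_+f$ and $R_-f$ are the integrals of $f$ over the past and
over the future, the bracket is a Poisson bracket transverse to the flow, and
$\eta$ is the Liouville form. The two integrals are distributions. Their
derivatives can be multiplied because the stable and unstable directions are
transverse.

We then determine the kernel of $\Theta$. At every Anosov hypersurface it
consists exactly of the velocities of Hamiltonian isotopies
(Theorem~\ref{th:kernel}). So the directions in which Robbins established
closedness are the only ones in which $dB$ vanishes identically, and $\Theta$ is
nondegenerate transversally to the Hamiltonian orbits.

Finally, we show that no artificial perturbations are needed. On a closed
negatively curved manifold of dimension $n\neq4$, let $A$ be any 1-form that is
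not exact. Then there are potentials $U$ and $W$ such that the family
$\frac12|p-r_1A|^2+r_2U+r_3W$ has $dV\neq0$ at $r=0$ and at every positive energy.
With conformal factors in place of potentials the same holds in every dimension
(Theorem~\ref{th:particle}).

All of these statements concern the classical form \eqref{eq:RB}. We make no
claim about the convergence of the quantum form to it. Our analytic tools come
from the microlocal theory of Anosov flows \cite{FS,DZ,Bonthonneau}. The operator
$R_++R_-$ is due to Guillarmou \cite{Guillarmou}, and we also borrow from his work
the method of isolating the contribution of short times by wave front sets. That
operator gives the symmetric counterpart of $B$, which underlies the pressure
metric of \cite{GKL}. Products of distributions with stable and unstable wave
front sets appear in the perturbation formulas of \cite{CDDP}.

\subsection*{Conventions}

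Throughout, $(M,\omega)$ is a symplectic manifold of dimension $2n\geq4$. All
manifolds and families are smooth. The Hamiltonian vector field of $H$ is defined
by $\imath(X_H)\omega=-dH$, and $\omega=\sum dp_a\wedge dx^a$ on a cotangent
bundle. We write

\smallskip
\begin{tabular}{ll}
$\sigma^{[k]}$ & for $\sigma^k/k!$;\\
$\partial_j$ & for the derivative in the parameter $r_j$;\\
$\epsilon_{ijk}$ & for the alternating symbol on $\{1,2,3\}$;\\
$\mathcal D'(\Sigma)$ & for the distributions on $\Sigma$.
\end{tabular}

\smallskip\noindent
A symbol such as $\zeta\in T^*\Sigma$ stands for a covector together with its
base point.

\section{Basic definitions}

We collect here the objects that we will use and the results that we will quote.

\subsection{Shells}

A \emph{shell} is a closed, connected, cooriented hypersurface $\Sigma\subset M$.
Let $H$ be a function that is constant on $\Sigma$ and whose differential defines
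the coorientation. It determines the vector field $X=X_H|_\Sigma$, its flow
$\varphi_t$, and an invariant volume form $\eta$ with
$dH\wedge\eta=\omega^{[n]}$ along $\Sigma$. We orient $\Sigma$ by $\eta$ and
write $\bar f$ for the mean of a function $f$ with respect to $\eta$. If $\sigma$
is the pullback of $\omega$ to $\Sigma$, then $\imath(X)\eta=\sigma^{[n-1]}$.
Thus
\begin{equation}\label{eq:beta}
\beta\wedge\sigma^{[n-1]}=\beta(X)\,\eta
\end{equation}
for every 1-form $\beta$ on $\Sigma$.

\subsection{Deformations of shells}

An infinitesimal deformation of $\Sigma$ is a vector field $N$ along $\Sigma$,
taken modulo tangent fields. We call the function $f=dH(N)=\omega(N,X)$ its
\emph{velocity}. The form $f\eta$ is the pullback of $\imath(N)\omega^{[n]}$, so
it does not depend on $H$.

A family of shells is \emph{isochoric} if the signed volume between any two
nearby members is zero. Equivalently, all its velocities lie in
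\[
\mathcal T_\Sigma:=\{f\in C^\infty(\Sigma)\mid \bar f=0\}.
\]
The velocity of a Hamiltonian vector field $X_b$ is $-Xb$. So the tangent space
at $\Sigma$ to the orbit of the Hamiltonian group is the space
$XC^\infty(\Sigma)\subset\mathcal T_\Sigma$ of \emph{coboundaries}.

\subsection{Anosov shells}

A shell is \emph{Anosov} if there is a continuous invariant splitting
$T\Sigma=\R X\oplus E^s\oplus E^u$ such that $d\varphi_t$ contracts $E^s$
exponentially as $t\to+\infty$ and contracts $E^u$ exponentially as
$t\to-\infty$. This is an open condition. Neither the condition nor the bundles
$\R X\oplus E^s$ and $\R X\oplus E^u$ depend on $H$. Since $\eta$ is invariant,
$E^s$ and $E^u$ are both nonzero, the flow is ergodic, and it has periodic orbits
\cite{Anosov}. We do not assume mixing.

Let $E_s^*$ be the annihilator of $\R X\oplus E^s$ and $E_u^*$ the annihilator of
$\R X\oplus E^u$. These bundles meet only in the zero section. They are invariant
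under the cotangent lift $\Phi_t$ of $\varphi_t$.

\subsection{Wave front sets}\label{sub:WF}

We identify an operator $\mathsf A\colon C^\infty(\Sigma)\to\mathcal D'(\Sigma)$
with the bilinear form $(g,h)\mapsto\int(\mathsf Ag)h\,\eta$ and with its kernel
$\mathsf A(z,z')$, which is tested against $h(z)g(z')$. We set
\[
\WF'(\mathsf A):=\{(\zeta,\zeta')\mid(\zeta,-\zeta')\in\WF(\mathsf A)\}.
\]
We use the following rules \cite[Theorems 8.2.10 and 8.2.12--8.2.14]{Hormander}.
\begin{enumerate}\itemsep=0pt
\item[1)] If $\WF(u)\cap-\WF(w)=\varnothing$, then $uw$ is defined. Its wave front
set lies in the fiberwise sum of $\WF(u)\cup0$ and $\WF(w)\cup0$.
\item[2)] Suppose that no $\zeta\neq0$ satisfies both $(0,\zeta)\in\WF'(\mathsf A)$
and $(\zeta,0)\in\WF'(\mathsf A')$. Then $\mathsf A\mathsf A'$ is defined, and
$\WF'(\mathsf A\mathsf A')$ lies in the composite of the relations
$\WF'(\mathsf A)\cup0$ and $\WF'(\mathsf A')\cup0$.
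\item[3)] Let $\pi$ be a submersion and let $u$ have compact support. If
$\xi\in\WF(\pi_*u)$, then $\pi^*\xi\in\WF(u)$ at some point of the fiber.
\end{enumerate}
These operations extend the smooth ones by continuity. Hence the identities of
Leibniz, Stokes and Fubini remain valid for them.

\subsection{The resolvent at zero}

Let $\Sigma$ be an Anosov shell. For $\operatorname{Re}s>0$ and $\delta\geq0$ put
\begin{gather*}
R(s)f:=(X+s)^{-1}f=\int_0^\infty e^{-st}f\circ\varphi_{-t}\,dt,\\
C_\delta:=\{(\Phi_t\zeta,\zeta)\mid t\geq\delta,\ \zeta(X)=0\}\cup(E_u^*\times E_s^*).
\end{gather*}
Let $\Delta$ be the diagonal of $T^*\Sigma\times T^*\Sigma$.

\begin{theorem}[see \cite{BL}, \cite{FS}, and Proposition 3.3 in \cite{DZ}]\label{th:DZ}
The operators $R(s)\colon C^\infty(\Sigma)\to\mathcal D'(\Sigma)$ continue
meromorphically to $s\in\mathbb C$. At every point, the constant term of the
Laurent series has $\WF'$ contained in $\Delta\cup C_0$.
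\end{theorem}

The mean ergodic theorem gives $sR(s)f\to\bar f$ as $s\downarrow0$. So the pole at
zero is simple and has rank one:
\[
R(s)f=s^{-1}\bar f+R_+f+O(s).
\]
Reversing time gives an operator $R_-$, which is the transpose of $R_+$. We have
$R_\pm1=0$ and
\begin{equation}\label{eq:R}
XR_\pm f=R_\pm Xf=\pm(f-\bar f),\qquad
\WF(R_+f)\subset E_u^*,\qquad \WF(R_-f)\subset E_s^*.
\end{equation}
As in \cite{Guillarmou}, set $\Pi:=R_++R_-$. The distribution $\Pi f$ is invariant
under the flow. If it is constant, then
$\WF(R_+f)\subset E_u^*\cap E_s^*$, so $R_+f$ is smooth. Therefore
\begin{equation}\label{eq:Pi}
f\in\mathcal T_\Sigma\ \text{ and }\ \Pi f\text{ constant}
\quad\Longrightarrow\quad f\text{ is a coboundary.}
\end{equation}

\subsection{Perturbation of the resolvent}

The anisotropic Sobolev spaces on which $R(s)$ acts can be chosen independently
of small changes of the vector field. We need this in the following form. Note
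that \cite{Bonthonneau} uses the opposite direction of time.

\begin{theorem}[see Theorem 1, Corollary 2 and Section 3 in \cite{Bonthonneau};
compare Section 4 in \cite{CDDP}]\label{th:pert}
Let $X_r$ be a one-parameter family of vector fields on $\Sigma$ with $X_0=X$
Anosov, and let $R_r(s)$ be their resolvents. There are a conic neighbourhood
$\mathcal U$ of $E_s^*\setminus0$ and Hilbert spaces $\mathcal H^{m,k}$ $(m>0$,
$k\in\Z)$, independent of $r$, with the following properties.
\begin{enumerate}\itemsep=0pt
\item[$1)$] Each $\mathcal H^{m,k}$ lies between two ordinary Sobolev spaces.
Elements of $\mathcal H^{m,0}$ are microlocally of class $H^m$ in $\mathcal U$. A
smooth vector field maps $\mathcal H^{m,k+1}$ to $\mathcal H^{m,k}$, with norm
controlled by finitely many of its derivatives.
\item[$2)$] Given $l$, let $m$ be sufficiently large and $|k|\leq l$. For $(r,s)$
near $(0,0)$ and away from the poles, $R_r(s)$ is the inverse of $X_r+s$ on
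$\mathcal H^{m,k}$, and its norm is locally bounded in $(r,s)$.
\item[$3)$] The poles near $0$, counted with multiplicity, depend continuously
on $r$.
\end{enumerate}
\end{theorem}

\section{The Robbins--Berry form}

In this section we define a 2-form $B$ on isochoric families of Anosov shells. We
show that it depends only on the shells and that it is smooth. The form
\eqref{eq:RB} is then obtained by differentiating $B$ with respect to the volume.

\begin{definition}
For an Anosov shell $\Sigma$ and $f,g\in\mathcal T_\Sigma$, set
\[
B(f,g):=\int_\Sigma(gR_+f-fR_+g)\,\eta
=\lim_{\eps\downarrow0}\int_0^\infty e^{-\eps t}
\int_\Sigma\big(f\,(g\circ\varphi_t)-g\,(f\circ\varphi_t)\big)\,\eta\,dt .
\]
If $\Sigma_r$ is an isochoric family with velocities $f_j$, we also write $B$ for
the 2-form on the parameter space given by $B(\partial_j,\partial_k)=B(f_j,f_k)$.
\end{definition}

\begin{proposition}\label{pr:intrinsic}
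Let $f\in\mathcal T_\Sigma$. Up to an additive constant, $R_+f$ is the only
distribution $u$ with
\[
du\wedge\sigma^{[n-1]}=f\eta,\qquad \WF(u)\subset E_u^*.
\]
Consequently the value of $B$ on two deformations of $\Sigma$ does not depend on
the choice of $H$. If $\omega$ is multiplied by $c>0$, this value is multiplied by
$c^{n+1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:beta} and \eqref{eq:R}, $R_+f$ is a solution. The difference $u$ of
two solutions satisfies $Xu=0$. For $g\in\mathcal T_\Sigma$ the product $uR_-g$
is defined, and
\[
\int ug\,\eta=-\int u\,(XR_-g)\,\eta=\int(Xu)\,(R_-g)\,\eta=0 .
\]
So $u$ is constant. The forms $f\eta$, $g\eta$, $\sigma$ and the bundle $E_u^*$ do
not depend on $H$, and constants do not contribute to $B$. When $\omega$ is
multiplied by $c$, the forms $f\eta$ and $g\eta$ are multiplied by $c^n$, and the
solution $u$ by $c$.
\end{proof}

\begin{proposition}\label{pr:smooth}
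Let $X_r$ be a one-parameter family of volume preserving Anosov vector fields on
$\Sigma$. Let $f_r$ be a family of smooth functions and put $u_r:=R_+^rf_r$. For
each $l$, the curve $r\mapsto u_r$ is of class $C^l$ near $r=0$ with values in
some Sobolev space. The wave front set of $\partial_ru_r|_{r=0}$ does not meet the
bundle $E_s^*$ of $X_0$.
\end{proposition}

\begin{proof}
Each $X_r$ has a pole of multiplicity one at $0$. By part 3) of
Theorem~\ref{th:pert} there is a small circle around $0$ such that, for small $r$,
no other pole lies on it or inside it. Integration over this circle gives
\[
u_r=\frac1{2\pi i}\oint R_r(s)f_r\,\frac{ds}{s}.
\]
On the circle we have the identity
\[
R_r(s)-R_{r'}(s)=R_r(s)\,(X_{r'}-X_r)\,R_{r'}(s)
\]
of operators from $\mathcal H^{m,k+1}$ to $\mathcal H^{m,k}$. By the uniform
bounds, $R_r(s)$ is therefore continuous in $r$ with a loss of one in the index
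$k$. Dividing by $r-r'$, we see that it is differentiable with a loss of two, with
derivative $-R_r(s)(\partial_rX_r)R_r(s)$. By induction it is of class $C^l$ with
a finite loss, uniformly in $s$, once $m$ is large.

The curve $f_r$ is smooth in every $\mathcal H^{m,k}$. Hence $u_r$ is of class
$C^l$ in $\mathcal H^{m,0}$ for all large $m$. In particular
$\partial_ru_r|_{r=0}$ is microlocally of class $H^m$ in $\mathcal U$ for
every~$m$.
\end{proof}

Now let $H_r$ be a family of Hamiltonians, and let $\Sigma\subset\{H_0=E_0\}$ be
an Anosov shell on which $dH_0\neq0$. For $(r,E)$ near $(0,E_0)$ there is a nearby
Anosov shell $\Sigma_{r,E}\subset\{H_r=E\}$. Let $v(r,E)$ be the signed volume
between $\Sigma$ and $\Sigma_{r,E}$. When the shells bound compact domains, this
is the enclosed volume up to a constant. Since $\partial_Ev=\int\eta>0$, we may
use $(r,v)$ as coordinates. For fixed $v$ we obtain an isochoric family, with
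velocities
\begin{equation}\label{eq:vel}
f_j=\overline{\partial_jH}-\partial_jH .
\end{equation}

By Proposition~\ref{pr:smooth}, the functions $\int f_k\,R_+f_j\,\eta$ are smooth
along every smooth curve in the $(r,v)$-space. By Boman's theorem \cite{Boman}
they are smooth. The same argument shows that $B$ is smooth on any isochoric
family of Anosov shells.

\begin{definition}
The \emph{Robbins--Berry form} of the family $H_r$ is
\begin{equation}\label{eq:V}
V:=-\frac12\,\frac{\partial B}{\partial v}.
\end{equation}
Its exterior derivative $dV$ is taken in $r$, at fixed $v$.
\end{definition}

This agrees with \eqref{eq:RB}. Indeed,
$\partial_Ev\,\langle\cdot\rangle_E$ is integration against $\eta$, and the
constants in \eqref{eq:vel} cancel in the skew-symmetric combination. So the
expression in parentheses in \eqref{eq:RB} equals $-B$.

\begin{remark}
If $\bar f_r=0$ and $\eps$ is small, then
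$R_r(\eps)f_r=\frac1{2\pi i}\oint R_r(s)f_r\,\frac{ds}{s-\eps}$. The proof of
Proposition~\ref{pr:smooth} therefore shows that the limit in \eqref{eq:RB}
commutes with derivatives in $r$ and $E$. Our results do not depend on the order
in which these operations are performed.
\end{remark}

\begin{example}
Suppose that $\Sigma$ is the boundary of a compact domain $D$, and let $a$, $b$ be
functions on $M$. By \eqref{eq:beta} and Stokes' theorem,
\[
B(Xa,Xb)=2\int_\Sigma a\,(Xb)\,\eta=2\int_Dda\wedge db\wedge\omega^{[n-1]}.
\]
Up to a constant factor, this is the Kirillov--Kostant--Souriau form on the
coadjoint orbit of the functional $a\mapsto\int_Da\,\omega^{[n]}$. Thus $B$
extends the symplectic forms of the Hamiltonian orbits to all isochoric
deformations.
\end{example}

\section{The exterior derivative}

In this section we compute $dB$. We pull all shells of a family back to one fixed
manifold by embeddings chosen so that most terms in the derivative are symmetric
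and drop out.

\subsection*{Notation}

Let $\lambda$ be any smooth 1-form on $\Sigma$ with $\lambda(X)=1$. It need not be
invariant. Define a skew-symmetric bracket by
\[
\{a,b\}\,\eta:=\lambda\wedge da\wedge db\wedge\sigma^{[n-2]}.
\]
For $f_1,f_2,f_3\in C^\infty(\Sigma)$ set
\begin{equation}\label{eq:Theta}
\Theta(f_1,f_2,f_3):=\sum_{i,j,k}\epsilon_{ijk}\int_\Sigma f_i\,\{R_+f_j,R_-f_k\}\,\eta .
\end{equation}
The products are defined, by \eqref{eq:R}.

\begin{theorem}\label{th:formula}
Let $\Sigma_r$ be a three-parameter isochoric family of Anosov shells, with
velocities $f_1,f_2,f_3$ at $\Sigma_0=\Sigma$. Then at $r=0$
\[
dB(\partial_1,\partial_2,\partial_3)=\Theta(f_1,f_2,f_3).
\]
In particular, the restriction of $\Theta$ to $\mathcal T_\Sigma$ does not depend
on $\lambda$.
\end{theorem}

\begin{proof}
Choose a vector field $N$ near $\Sigma$ such that $\imath(N)\omega$ pulls back to
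$\lambda$. Then $dH(N)=\lambda(X)=1$ on $\Sigma$, so $N$ is transverse to
$\Sigma$. For small $r$ we parametrize $\Sigma_r$ by the embedding
$e_r\colon\Sigma\to M$ that moves each point $z$ along $N$ for a time $q_r(z)$,
where $q_0=0$. We pull back $X$, $\eta$, $\sigma$ and the velocities $f_j$ from
$\Sigma_r$ by $e_r$, and we suppress $r$ in the notation. Put
\[
\alpha_j:=(\partial_jq)\,e_r^*\big(\imath(N)\omega\big),\qquad
\vartheta_j:=f_j\eta=\alpha_j\wedge\sigma^{[n-1]}.
\]
At $r=0$ we have $\alpha_j=f_j\lambda$.

Cartan's formula gives
\[
\partial_i\sigma=d\alpha_i,\qquad
\partial_i\,e_r^*\big(\imath(N)\omega\big)
=(\partial_iq)\,e_r^*\big(\imath(N)\,d\,\imath(N)\omega\big).
\]
Hence $\partial_i\alpha_j$ is symmetric in $i$ and $j$. So is
$\alpha_j\wedge d\alpha_i$, as we see by applying $d$ to
$\alpha_i\wedge\alpha_j=0$. It follows that
\begin{equation}\label{eq:sym}
\partial_i\vartheta_j=\partial_i\alpha_j\wedge\sigma^{[n-1]}
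+\alpha_j\wedge d\alpha_i\wedge\sigma^{[n-2]}=\partial_j\vartheta_i .
\end{equation}

Let $u_j:=R_+f_j$ and $w_j:=R_-f_j$. Then
\[
du_j\wedge\sigma^{[n-1]}=\vartheta_j,\qquad
dw_j\wedge\sigma^{[n-1]}=-\vartheta_j .
\]
Differentiating the first equation, we obtain
\[
d(\partial_iu_j)\wedge\sigma^{[n-1]}
=\partial_i\vartheta_j-du_j\wedge d\alpha_i\wedge\sigma^{[n-2]} .
\]
From here on let $r=0$. By Proposition~\ref{pr:smooth}, the distribution
$\partial_iu_j$ can be multiplied by $w_k$, and the same is true of their
derivatives on $\Sigma$. Two applications of Stokes' theorem give
\begin{align*}
\int(\partial_iu_j)\,\vartheta_k
&=-\int(\partial_iu_j)\,dw_k\wedge\sigma^{[n-1]}
=\int w_k\,d(\partial_iu_j)\wedge\sigma^{[n-1]}\\
&=\int w_k\,\partial_i\vartheta_j-\int w_k\,du_j\wedge d\alpha_i\wedge\sigma^{[n-2]}\\
&=\int w_k\,\partial_i\vartheta_j+\int\alpha_i\wedge du_j\wedge dw_k\wedge\sigma^{[n-2]}.
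\end{align*}
Therefore
\begin{align*}
dB(\partial_1,\partial_2,\partial_3)
&=\sum\epsilon_{ijk}\,\partial_i\!\int u_j\vartheta_k\\
&=\sum\epsilon_{ijk}\left(\int u_j\,\partial_i\vartheta_k
+\int w_k\,\partial_i\vartheta_j+\int f_i\{u_j,w_k\}\,\eta\right).
\end{align*}
The first two terms contribute nothing, by \eqref{eq:sym}. This proves the
formula. The last assertion holds because, by \eqref{eq:vel}, any three elements
of $\mathcal T_\Sigma$ are the velocities of some isochoric family.
\end{proof}

The next proposition contains, for Anosov shells, the closedness result of
\cite{Robbins}.

\begin{proposition}\label{pr:cob}
If $f_1$ is a coboundary, then $\Theta(f_1,f_2,f_3)=0$ for all
$f_2,f_3\in\mathcal T_\Sigma$.
\end{proposition}

\begin{proof}
Write the differential of each of three functions $a$, $b$, $c$ as a multiple of
$\lambda$ plus a form that annihilates $X$. A top degree form that annihilates $X$
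is zero, so
\[
da\wedge db\wedge dc\wedge\sigma^{[n-2]}
=\big((Xa)\{b,c\}+(Xb)\{c,a\}+(Xc)\{a,b\}\big)\,\eta .
\]
Let $f_1=Xa$ with $\bar a=0$. In the notation of the last proof, $u_1=a$ and
$w_1=-a$. The six terms of \eqref{eq:Theta} then combine into
\[
\Theta(f_1,f_2,f_3)=\int da\wedge(du_2\wedge dw_3-du_3\wedge dw_2)\wedge\sigma^{[n-2]},
\]
and this vanishes by Stokes' theorem.
\end{proof}

\begin{example}
Let $L\in SL(2,\Z)$ be hyperbolic, and let $\Sigma$ be $[0,1]\times\R^2/\Z^2$ with
$(1,y)$ glued to $(0,Ly)$. It is an Anosov shell of $H=E$ in
$(\Sigma\times\R,\ dE\wedge dt+dy_1\wedge dy_2)$. Take $\lambda=dt$ and
$f_j=\beta'(t)F_j(y)$. Here $\beta$ is $0$ near $t=0$ and $1$ near $t=1$, and the
$F_j$ are trigonometric polynomials of mean zero. Then
\[
R_+f_j=\beta F_j+\sum_{m\geq1}F_j\circ L^{-m},\qquad
R_-f_j=(1-\beta)F_j+\sum_{m\geq1}F_j\circ L^{m}.
\]
The form $\int F\{F',F''\}\,dy$ is alternating and $L$-invariant. The six terms of
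\eqref{eq:Theta} correspond to the six orderings of three exponents of $L$. A tie
between two exponents has weight $\frac12$, and a tie between all three has weight
$\frac16$. Thus
\[
\Theta(f_1,f_2,f_3)=\sum_{l,m\in\Z}\int F_1\,\{F_2\circ L^l,F_3\circ L^m\}\,dy .
\]

Now let $F_j=\cos(2\pi k_j\cdot y)$, where $k_1+k_2+k_3=0$ and
$\det(k_2,k_3)\neq0$. If the exponents $0,l,m$ are not all equal, then the largest
or the smallest of them occurs only once. After $L$ is replaced by a high power,
the corresponding frequency cannot be cancelled by the other two. Only $l=m=0$
remains, and
\[
\Theta(f_1,f_2,f_3)=-\pi^2\det(k_2,k_3)\neq0 .
\]
\end{example}

\section{Short and long times}

On a general shell $\Theta$ cannot be summed explicitly. In this section we fix
its first argument and split the resulting bilinear form in two. One part involves
the other two arguments only for short times. The other part has singularities
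that we can locate.

\subsection*{Notation}

Fix $f\in\mathcal T_\Sigma$ and put $u:=R_+f$, $w:=R_-f$. For all
$g,h\in C^\infty(\Sigma)$ we have $\Theta(f,g,h)=\Xi(g,h)-\Xi(h,g)$, where
\[
\Xi(g,h):=\int\big(f\{R_+g,R_-h\}+h\{w,R_+g\}+g\{R_-h,u\}\big)\,\eta .
\]
Let $\delta>0$, and let $\chi$ be a smooth function that is supported in
$(-2\delta,2\delta)$ and equals $1$ on $[-\delta,\delta]$. Define
\begin{gather}
S_\pm g:=\int_0^\infty\chi(t)\,g\circ\varphi_{\mp t}\,dt,\nonumber\\
\Xi_\delta(g,h):=\int\big(f\{S_+g,S_-h\}+h\{w,S_+g\}+g\{S_-h,u\}\big)\,\eta,
\label{eq:Xi}\\
\Theta_\delta(g,h):=\Xi_\delta(g,h)-\Xi_\delta(h,g).\nonumber
\end{gather}
Note that $u$ and $w$ are not truncated. We extend all these forms bilinearly to
complex functions.

\begin{proposition}\label{pr:T}
The operator $T:=R_+-S_+$ satisfies $\WF'(T)\subset C_\delta$.
\end{proposition}

\begin{proof}
Integration by parts gives $XS_+=\mathrm{Id}-P$, where
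\[
Pg:=-\int_0^\infty\chi'(t)\,g\circ\varphi_{-t}\,dt .
\]
The weight in this integral is smooth and is supported in $[\delta,2\delta]$. So
$\WF'(P)$ consists of pairs $(\Phi_t\zeta,\zeta)$ with $\delta\leq t\leq2\delta$
and $\zeta(X)=0$. Applying $R_+$ and using \eqref{eq:R}, we find
$Tg=R_+Pg-\overline{S_+g}$. The last term has a constant kernel. The claim now
follows from Theorem~\ref{th:DZ} and rule 2) of Section~\ref{sub:WF}.
\end{proof}

\begin{definition}
A pair $(\zeta,\zeta')$ of covectors is \emph{exceptional} if
$\zeta(X)=\zeta'(X)=0$ and if, for $\mathcal E=E^s$ or for $\mathcal E=E^u$, one
of the following holds:
\begin{enumerate}\itemsep=0pt
\item[1)] $\zeta$ or $\zeta'$ vanishes on $\mathcal E$;
\item[2)] for some $t\neq0$, the covectors $\zeta$ and $\Phi_t\zeta'$ have the same
base point and the same restriction to $\mathcal E$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pr:exc}
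Every pair in $\WF'\big(\Theta(f,\cdot,\cdot)-\Theta_\delta\big)$ is exceptional.
\end{proposition}

\begin{proof}
The set of exceptional pairs is invariant under
$(\zeta,\zeta')\mapsto(-\zeta',-\zeta)$. So it is enough to consider
$\Xi-\Xi_\delta$. We take its three terms in turn.

Integration by parts gives a differential operator $D$ with smooth coefficients
such that $\int f\{a,b\}\,\eta=\int(Da)\,b\,\eta$. The first term is then the
operator
\[
R_+DR_+-S_+DS_+=TDR_++S_+DT .
\]
Every factor has $\WF'$ in $\Delta\cup C_0$. A pair $(0,\zeta)$ in that set has
$\zeta\in E_s^*$, and a pair $(\zeta,0)$ has $\zeta\in E_u^*$. So the compositions
are defined. Composing $C_\delta$ with $\Delta\cup C_0$ on either side gives a
subset of $C_\delta$. By Proposition~\ref{pr:T}, the first term therefore has
$\WF'$ in $C_\delta$. All pairs in $C_\delta$ are exceptional.

The second term is $\int h\{w,Tg\}\,\eta$. In local coordinates its kernel is a
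finite sum of products $c(z)\,\partial_zT(z,z')$ with $\WF(c)\subset E_s^*$. These
products are defined, since $(\zeta,0)\in C_\delta$ forces $\zeta\in E_u^*$. Their
$\WF'$ consists of pairs $(\zeta+\nu,\zeta')$ with $(\zeta,\zeta')\in C_\delta$ and
$\nu\in E_s^*$. Either $\zeta'\in E_s^*$, or $\zeta=\Phi_t\zeta'$ with
$t\geq\delta$. In both cases the pair is exceptional, with $\mathcal E=E^s$.

In the same way, the kernel of the third term is a sum of products
$c(z')\,\partial_{z'}T(z,z')$ with $\WF(c)\subset E_u^*$. Their $\WF'$ consists of
pairs $(\zeta,\zeta'+\nu)$ with $(\zeta,\zeta')\in C_\delta$ and $\nu\in E_u^*$.
These pairs are exceptional, with $\mathcal E=E^u$.
\end{proof}

\section{The kernel of the 3-form}

In this section we test $\Theta$ against two waves of opposite high frequencies.
The long times then become negligible, and the short times recover the derivatives
of the invariant distribution $\Pi f$. This identifies the kernel of $\Theta$ and
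leads to the main theorem.

\begin{theorem}\label{th:kernel}
Let $\Sigma$ be an Anosov shell and let $f\in\mathcal T_\Sigma$. Then
$\Theta(f,g,h)=0$ for all $g,h\in\mathcal T_\Sigma$ if and only if $f$ is a
coboundary. That is, the kernel of $dB$ at $\Sigma$ is the tangent space to the
Hamiltonian orbit of $\Sigma$.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{pr:cob}. For the other, suppose that
$\Theta(f,\cdot,\cdot)$ vanishes on $\mathcal T_\Sigma$. By \eqref{eq:Pi} it is
enough to show that $d(\Pi f)=0$ near an arbitrary point $z_0\in\Sigma$.

We first choose coordinates. Take Darboux coordinates $y$ on a small transversal
through $z_0$. For small $\delta$ the flow extends them to coordinates $(t,y)$,
$|t|<5\delta$, in which $X=\partial_t$ and $\eta=dt\,dy$. By
Theorem~\ref{th:formula} we are free to choose $\lambda$. We take $\lambda=dt$ for
$|t|<4\delta$ and $y$ near $y(z_0)$. In this region $\{\cdot,\cdot\}$ is a
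nondegenerate bracket in $y$ with constant coefficients.

Let $\psi=\xi\cdot y$ be a linear function such that $\zeta:=d\psi(z_0)$ vanishes
neither on $E^s$ nor on $E^u$. This excludes two proper subspaces of vectors $\xi$.
The pair $(\zeta,\zeta)$ is not exceptional. Indeed, condition 2) would make $z_0$
periodic and would give the return map an eigenvalue $1$ on $E^s$ or on $E^u$.

By our hypothesis, for arbitrary smooth $g$ and $h$,
\begin{equation}\label{eq:rank}
\Theta(f,g,h)=\bar g\,\Theta(f,1,h)+\bar h\,\Theta(f,g,1).
\end{equation}
Every pair in the wave front set of this form has a zero entry. Together with
Proposition~\ref{pr:exc}, this shows that
$(\zeta,\zeta)\notin\WF'(\Theta_\delta)$. Hence
\begin{equation}\label{eq:decay}
\Theta_\delta\big(ae^{i\tau\psi},ae^{-i\tau\psi}\big)\to0
\qquad\text{as }\tau\to+\infty
\end{equation}
for every real smooth function $a$ supported in a sufficiently small neighbourhood
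of $z_0$. We take this neighbourhood inside $\{|t|<\delta/2\}$.

Next we compute the left side of \eqref{eq:decay} exactly. Put
$g=ae^{i\tau\psi}$, $h=ae^{-i\tau\psi}$ and $b_\pm:=S_\pm a$. Let $Y$ be the
constant vector field $\{\psi,\cdot\}$. Since $X\psi=0$, we have
$S_+g=b_+e^{i\tau\psi}$ and $S_-h=b_-e^{-i\tau\psi}$. Both are supported in
$\{|t|<3\delta\}$. Thus
\begin{gather*}
\{S_+g,S_-h\}=\{b_+,b_-\}+i\tau\,Y(b_+b_-),\\
h\{w,S_+g\}=a\{w,b_+\}-i\tau\,ab_+\,Yw,\\
g\{S_-h,u\}=a\{b_-,u\}-i\tau\,ab_-\,Yu .
\end{gather*}
Exchanging $g$ and $h$ changes the sign of $\tau$. It follows that
\[
\Theta_\delta(g,h)=-2i\tau\int\big(b_+b_-\,Yf+ab_+\,Yw+ab_-\,Yu\big)\,dt\,dy .
\]
The integrand is supported in $\{|t|<\delta/2\}$. There we have
$b_+=\int_{-\infty}^ta\,dt$ and $b_-=\int_t^\infty a\,dt$, so that
$\partial_t(b_+b_-)=a(b_--b_+)$. Since $Yf=\partial_tYu$, an integration by parts
replaces the first term by $a(b_+-b_-)Yu$. The integrand becomes
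$ab_+\,Y(u+w)$, and $u+w=\Pi f$ does not depend on $t$. With
$\hat a(y):=\int a(t,y)\,dt$ we obtain
\[
\Theta_\delta(g,h)=-i\tau\int\hat a(y)^2\,Y(\Pi f)\,dy .
\]

By \eqref{eq:decay} the last integral vanishes. Here $\hat a$ is an arbitrary real
test function supported near $y(z_0)$. By polarization, $Y(\Pi f)=0$ near $z_0$.
The admissible vectors $\xi$ contain a basis, and the corresponding fields $Y$,
together with $X$, form a frame. Hence $d(\Pi f)=0$ near $z_0$.
\end{proof}

There are always elements of $\mathcal T_\Sigma$ that are not coboundaries. For
example, take a function of mean zero whose integral over some periodic orbit is
not zero.

\begin{theorem}\label{th:main}
Let $\Sigma\subset\{H=E_0\}$ be an Anosov shell on which $dH\neq0$. For
$K_1,K_2,K_3\in C^\infty(M)$, let $V$ be the Robbins--Berry form of the family
$H+r_1K_1+r_2K_2+r_3K_3$.
\begin{enumerate}\itemsep=0pt
\item[$1)$] If $K_1-\overline{K_1}$ is not a coboundary on $\Sigma$, then there are
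$K_2$ and $K_3$ such that $dV\neq0$ at $r=0$, $E=E_0$.
\item[$2)$] The triples for which $dV\neq0$ at $r=0$, $E=E_0$ form an open and
dense subset of the Fr\'echet space $C^\infty(M)^3$.
\end{enumerate}
In particular, the Robbins--Berry form is not closed in general.
\end{theorem}

\begin{proof}
Let $\theta_E(K_1,K_2,K_3)$ be the value of $\Theta$ on the three functions
$\overline{K_j}-K_j$ on the shell $\Sigma_{0,E}$. By Theorem~\ref{th:formula} it
equals $dB(\partial_1,\partial_2,\partial_3)$ at $r=0$, so it is smooth in $E$. By
\eqref{eq:V},
\begin{equation}\label{eq:dV}
dV(\partial_1,\partial_2,\partial_3)\big|_{r=0}
=-\frac1{2\,\partial_Ev}\,\frac{d}{dE}\,\theta_E(K_1,K_2,K_3).
\end{equation}

Under the hypothesis of 1), Theorem~\ref{th:kernel} gives functions $K_2$ and $K$
with $\theta_{E_0}(K_1,K_2,K)\neq0$. Put $K_3:=(H-E_0)K$. Then
\[
\theta_E(K_1,K_2,K_3)=(E-E_0)\,\theta_E(K_1,K_2,K),
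\]
and so \eqref{eq:dV} is not zero at $E_0$.

For 2), note that the value of \eqref{eq:dV} at $E_0$ is a trilinear form in the
$K_j$. It is the pointwise limit of difference quotients, and these are separately
continuous. By the Banach--Steinhaus theorem it is separately continuous, and
hence continuous. By 1) it is not identically zero. Its zero set is therefore
closed and nowhere dense.
\end{proof}

\begin{remark}
After subtracting constants we may assume that the $K_j$ have mean zero on
$\Sigma$. Then $d_rv=0$ at $(0,E_0)$. So the same examples show that $V$ is not
closed if it is regarded as a form at fixed energy instead of fixed volume.
\end{remark}

\section{Charged particles}

The test functions of the last section depend on the momenta in a complicated way.
In this section we show that on a negatively curved manifold they can be replaced
by functions of position alone.

\subsection*{Convention}

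From now on $Q$ is a closed connected Riemannian manifold of dimension $n\geq2$
with negative sectional curvature. We take $M=T^*Q$ and identify it with $TQ$. The
shell $\Sigma$ is the unit sphere bundle, with points $(x,p)$ and projection
$\pi\colon\Sigma\to Q$. We use $H=\frac12|p|^2$ and $\lambda=\sum p_a\,dx^a$. Thus
$\varphi_t$ is the geodesic flow, which is Anosov. Functions on $Q$ are regarded as
functions on $\Sigma$. We write $\nabla^{\mathrm v}$ and $\Delta^{\mathrm v}$ for
the gradient and the Laplacian along the fiber spheres. For a function $U$ on $Q$
and a function $b$ on $\Sigma$ we then have
\begin{equation}\label{eq:vert}
\{U,b\}=-dU(\nabla^{\mathrm v}b).
\end{equation}

\begin{proposition}\label{pr:particle}
Let $A$ be a $1$-form on $Q$ and put $f(x,p):=A_x(p)$. If
$\Theta(f,U-\bar U,W-\bar W)=0$ for all $U,W\in C^\infty(Q)$, then $A$ is exact.
\end{proposition}

\begin{proof}
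Choose $\delta$ so that $4\delta$ is smaller than the injectivity radius. Let
$\ell\in\mathcal D'(Q\times Q)$ be the pushforward of the kernel of
$\Theta_\delta$.

We first show that $\WF(\ell)$ does not meet the conormal bundle of the diagonal.
Identity \eqref{eq:rank} holds for all functions $g$, $h$ on $Q$. By
Proposition~\ref{pr:exc} and rule 3) of Section~\ref{sub:WF}, it is therefore
enough to prove the following. If $\xi\in T_x^*Q$ is nonzero, and if $\zeta$,
$\zeta'$ are the values of $\pi^*\xi$ at two points $(x,p)$, $(x,p')$, then
$(\zeta,\zeta')$ is not exceptional.

We may assume that $\xi(p)=\xi(p')=0$. Let $\mathcal E$ be $E^s$ or $E^u$. At each
point $(x,p)$ the map $d\pi$ identifies $\mathcal E$ with $p^\perp$, and we give
$\mathcal E$ the resulting norm. The restrictions of $\zeta$ and $\zeta'$ to
$\mathcal E$ then both have norm $|\xi|\neq0$. In negative curvature the length of
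a nonzero stable Jacobi field is strictly decreasing, and that of a nonzero
unstable one is strictly increasing. So for $t\neq0$ the map
$d\varphi_t|_{\mathcal E}$ either shortens all nonzero vectors or lengthens all of
them. Hence the norm of $\Phi_t\zeta'|_{\mathcal E}$ differs from $|\xi|$, and the
pair is not exceptional.

Next we choose test functions that concentrate on the diagonal. Work in a
coordinate chart of $Q$. Let $\rho$ be a test function on the chart, and let
$\Psi$ be an odd test function on $\R^n\setminus\{0\}$. Put
\[
G_\eps(x,x'):=\rho(x)\,\Psi\big((x-x')/\eps\big).
\]
Cut $\rho(x)\ell$ off in $x'$ by a function equal to $1$ near the support of
$\rho$, and push it forward under $(x,x')\mapsto x-x'$. By what we have just
proved, the result is smooth near $0$. Thus
\begin{equation}\label{eq:small}
\ell(G_\eps)=O(\eps^n).
\end{equation}

We now compute the limit of $\ell(G_\eps)$ directly from \eqref{eq:Xi}. Write
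$x_t:=\pi\circ\varphi_t$. When $h(x)g(x')$ is replaced by $G_\eps(x,x')$, the three
terms of $\Xi_\delta$ become
\begin{align*}
I_1&=\sum_{a,b}\int_0^\infty\!\!\int_0^\infty\chi(s)\chi(t)\int_\Sigma
f\,\frac{\partial^2G_\eps}{\partial x'^a\partial x^b}(x_t,x_{-s})\,
\{x_{-s}^a,x_t^b\}\,\eta\,ds\,dt,\\
I_2&=\sum_a\int_0^\infty\chi(t)\int_\Sigma
\frac{\partial G_\eps}{\partial x'^a}(x_0,x_{-t})\,\{w,x_{-t}^a\}\,\eta\,dt,\\
I_3&=\sum_a\int_0^\infty\chi(t)\int_\Sigma
\frac{\partial G_\eps}{\partial x^a}(x_t,x_0)\,\{x_t^a,u\}\,\eta\,dt .
\end{align*}
By the choice of $\delta$, only times of size $O(\eps)$ contribute.

In $I_1$ the bracket is $O(s+t)$, because $\{x^a,x^b\}=0$ by \eqref{eq:vert}. The
second derivatives of $G_\eps$ are $O(\eps^{-2})$, and the times range over a set
of area $O(\eps^2)$. So $I_1=O(\eps)$.

In $I_2$ and $I_3$ substitute $t=\eps\tau$. Both $(x_0-x_{-\eps\tau})/\eps$ and
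$(x_{\eps\tau}-x_0)/\eps$ converge to the coordinate vector $\tau p$. The
convergence holds with all derivatives, uniformly for bounded $\tau$. So we may
pass to the limit against the distributions $u$ and $w$:
\[
\lim_{\eps\to0}(I_2+I_3)=\sum_a\int_0^\infty\!\!\int_\Sigma
\rho\,\Psi_a(\tau p)\,\{x^a,\Pi f\}\,\eta\,d\tau ,
\]
where the $\Psi_a$ are the partial derivatives of $\Psi$. By \eqref{eq:vert} this
limit equals
\[
-\int_\Sigma\langle\nabla^{\mathrm v}\phi,\nabla^{\mathrm v}\Pi f\rangle\,\eta
=\int_\Sigma(\Delta^{\mathrm v}\phi)\,\Pi f\,\eta,\qquad
\phi(x,p):=\rho(x)\int_0^\infty\Psi(\tau p)\,\frac{d\tau}{\tau}.
\]
Since $\Psi$ is odd, $G_\eps(x',x)=-\rho(x')\Psi((x-x')/\eps)$. The same
computation for this test function gives the opposite limit. So $\ell(G_\eps)$
tends to $2\int(\Delta^{\mathrm v}\phi)\,\Pi f\,\eta$. By \eqref{eq:small} this
number is zero.

The second factor of $\phi$ is an arbitrary smooth odd function of the direction of
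$p$. As the chart, $\rho$ and $\Psi$ vary, the functions $\phi$ therefore span a
dense subspace of the smooth functions on $\Sigma$ that are odd in $p$. The
operator $\Delta^{\mathrm v}$ is invertible on the odd functions. Hence $\Pi f$
annihilates all of them.

On the other hand, the map $p\mapsto-p$ reverses the flow, so it commutes with
$\Pi$. As $f$ is odd, $\Pi f$ is odd. We conclude that $\Pi f=0$. By
\eqref{eq:Pi}, $f$ is a coboundary, and so $A$ has zero integral over every closed
geodesic. On a closed negatively curved manifold every such 1-form is exact
\cite{CS}.
\end{proof}

\begin{theorem}\label{th:particle}
Let $A$ be a $1$-form on $Q$ that is not exact. Then there are
$U,W\in C^\infty(Q)$ such that the Robbins--Berry form of each of the following
families satisfies $dV\neq0$ at $r=0$, for every energy $E>0$:
\begin{enumerate}\itemsep=0pt
\item[$1)$] $H_r=\frac12|p-r_1A|^2+r_2U+r_3W$, provided that $n\neq4$;
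\item[$2)$] $H_r=\frac12e^{2(r_2U+r_3W)}|p-r_1A|^2$, for any $n\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:particle} we can choose $U$ and $W$ so that
\[
\theta:=\Theta(f,\bar U-U,\bar W-W)\neq0 .
\]
By \eqref{eq:vel}, these three functions are the velocities of both families at
$r=0$, $E=\frac12$.

Let $c=\sqrt{2E}$. At $r=0$ the enclosed volume is $v=c^nv_1$, where $v_1$ is the
volume of the unit ball bundle. The dilation $p\mapsto cp$ multiplies $\omega$ by
$c$. By Proposition~\ref{pr:intrinsic} it multiplies $B$ by $c^{n+1}$.

For the first family we have $H_r(x,cp)=c^2H_{r'}(x,p)$ with
$r'=(r_1/c,\,r_2/c^2,\,r_3/c^2)$. So at $r=0$ and energy $E$,
\[
dB(\partial_1,\partial_2,\partial_3)=c^{n-4}\theta,\qquad
dV(\partial_1,\partial_2,\partial_3)=\frac{(4-n)\,\theta}{8nv_1E^2}.
\]
For the second family the same relation holds with $r'=(r_1/c,\,r_2,\,r_3)$. This
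gives
\[
dB(\partial_1,\partial_2,\partial_3)=c^n\theta,\qquad
dV(\partial_1,\partial_2,\partial_3)=-\frac{\theta}{2v_1}.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis on $A$ is sharp. If $A$ is exact, then $f$ is a coboundary, and
$\theta=0$ for all $U$ and $W$ by Proposition~\ref{pr:cob}. The form $A$ is allowed
to be closed. In that case $r_1$ is an Aharonov--Bohm flux and exerts no force on
the particle, yet the geometric magnetic field still has sources.
\end{remark}

\end{document}
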